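\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{quest}[equation]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Gromov-Hausdorff hyperspaces of space forms]
{\bf Gromov-Hausdorff hyperspaces of nonnegatively curved $3$-spheres and higher dimensional space forms}
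\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\it 2020 Mathematics Subject Classification.\rm\
Primary 53C23, Secondary 53E20, 57N20, 58D27.
\it\ Keywords:\rm\ nonnegative curvature, moduli space, Gromov-Hausdorff distance, Hilbert cube, Ricci flow.}


\begin{abstract}
In the Gromov-Hausdorff topology the nonnegatively curved $3$-spheres and their noncollapsed limits form a contractible Hilbert cube manifold. Under a diameter bound it is a once-punctured Hilbert cube, and we identify the position of the smooth metrics in it. The same holds for metrics of nonnegative curvature operator on every spherical space form. We also show that the moduli space of all Riemannian metrics on a closed manifold other than a torus is a topological Hilbert manifold.
\end{abstract}
\maketitle

\section{Introduction}

Lower curvature bounds survive Gromov-Hausdorff (GH) limits, so it is natural to ask what the set of all metrics with such a bound looks like in the GH topology. Following Belegradek~\cite{Bel2}, a {\em GH hyperspace\,} of a closed manifold $N$ is a set of isometry classes of metrics on $N$ with this topology. He proved that the GH hyperspaces of nonnegatively curved metrics on $S^2$ are absolute retracts, found the homeomorphism type of the part without symmetries, and asked whether the hyperspace of Alexandrov metrics is topologically homogeneous. Navarro~\cite{Nav} extended the contractibility to other nonnegatively curved surfaces. Both papers realize $2$-spheres as boundaries of convex sets, and no such model exists for $3$-spheres. At the opposite extreme, Ishiki~\cite{Ish} showed that the space of all compact metric spaces is homeomorphic to $\ell^2$.

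Here we treat all dimensions, and we include the metrics with symmetries. Let $\Rm$ denote the curvature operator. In dimensions $2$ and $3$ the inequality $\Rm\ge\kappa$ is the same as $\sec\ge\kappa$. Fix a closed connected manifold $N$ of dimension $n\ge 2$, and numbers $\kappa\ge 0$ and $D\in(0,\infty]$. We study the following GH hyperspaces:
\begin{align*}
\M_{>}&=\{\text{$C^\infty$ metrics on $N$ with $\Rm>\kappa$ and $\diam<D$}\},\\
\M_{\ge}&=\{\text{$C^\infty$ metrics on $N$ with $\Rm\ge\kappa$ and $\diam\le D$}\},\\
\bM&=\{\text{GH limits of sequences in $\M_\ge$ with volume bounded below}\}.
\end{align*}
By~\cite{Ham82,BW} the space $\M_>$ is nonempty exactly when $N$ is a spherical space form. Let $Q=[-1,1]^\omega$ be the Hilbert cube and $\Sigma=\{t\in Q:\sup_i|t_i|<1\}$. Fix a point $*$ of $Q^\omega\setminus\Sigma^\omega$, and recall that $Q^\omega$ is homeomorphic to $Q$.

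\begin{thm}\label{thm:main}
Let $N$ be a spherical space form, and let $\M$ be $\M_>$ or $\M_\ge$.
\begin{enumerate}
\item[\textup{(1)}] $\bM$ is a contractible $Q$-manifold. In particular, it is a topologically homogeneous absolute retract.
\item[\textup{(2)}] $\M$ is homotopy dense in $\bM$ and is homeomorphic to $\Sigma^\omega$.
\item[\textup{(3)}] If $\kappa>0$ or $D<\infty$, then some homeomorphism $\bM\to Q^\omega\setminus\{*\}$ takes $\M$ onto $\Sigma^\omega$.
\end{enumerate}
\end{thm}

Closed $3$-manifolds with finite fundamental group are spherical space forms by Perelman's work. Thus we obtain the following.

\begin{cor}
Let $N$ be a closed $3$-manifold with finite fundamental group and $\kappa\ge0$. The GH hyperspaces of $C^\infty$ metrics on $N$ with $\sec\ge\kappa$ and with $\sec>\kappa$ are homeomorphic to $\Sigma^\omega$. The GH closure of the set of metrics on $N$ with $\sec\ge 0$ and $\diam\le 1$ becomes a Hilbert cube when the collapsed limits are identified to one point.
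\end{cor}

For $N=S^2$, $\kappa=0$ and $D=\infty$ the space $\bM$ consists of all Alexandrov metrics of nonnegative curvature on $S^2$. So this special case of (1) answers \cite[Question 1.5]{Bel2} in the affirmative.

The proof has two independent parts. The first involves no curvature condition. Let $\cR=\cR(N)$ be the space of $C^\infty$ metrics on $N$ modulo diffeomorphisms, with the quotient $C^\infty$ topology. This separable metrizable space is stratified by isometry groups, and the strata are manifolds~\cite{Ebi,Bou}. It turns out that the stratification is topologically invisible.

\begin{thm}\label{thm:moduli}
If $N$ is not a torus, then $\cR(N)$ is a topological $\ell^2$-manifold.
\end{thm}

The same is then true of every open subset of $\cR$, such as the moduli spaces of metrics of positive sectional, Ricci or scalar curvature. Since homotopy equivalent $\ell^2$-manifolds are homeomorphic, these moduli spaces are determined by their homotopy types.

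The second part replaces convex surface theory by the Ricci flow. Let $\cR^+$ be the set $\M_>$ with the $C^\infty$ topology. It is open in $\cR$.

\begin{thm}\label{thm:flow}
Let $N$ be a spherical space form. There is a continuous function $\tau\co\bM\to(0,\infty)$, and for each $X\in\bM$ a Ricci flow $g^X_t$, $0<t\le\tau(X)$, on $N$, such that $(X,t)\mapsto[g_t^X]$ is a continuous map to $\cR^+$. As $t\to 0$ one has $[g^X_t]\to X$ in the GH distance, locally uniformly in $X$.
\end{thm}

We now place these results among earlier ones.

\smallskip
(a) Orbit spaces like ours need not be homogeneous: the Banach-Mazur compactum of normed planes is not~\cite{AB,Ant00}. The danger lies at points whose symmetry group is transitive. We handle them with Oliver's transfer~\cite{Oli}. The recognition of $\Sigma^\omega$ follows the general scheme of~\cite{BRZ,Bel1}.

\smallskip
(b) Flows out of the spaces in $\bM$ were constructed by Simon~\cite{Sim} for $n=3$ and by Bamler, Cabezas-Rivas and Wilking~\cite{BCW} in general. Their continuity in $X$ amounts to their uniqueness. Uniqueness is due to Richard~\cite{Ric} for surfaces and to Flower~\cite{Flo} for limit spaces with the Reifenberg property; see also the recent papers~\cite{FLS,CLL}. We need it for arbitrary singularities, and we prove it in Theorem~\ref{thm:unique}. For us it is a tool, and we make no claim of priority for it.

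\smallskip
(c) The uniqueness proof borrows three ideas. Comparing two flows by an integral estimate after adjusting the gauge comes from Deruelle, Schulze and Simon~\cite{DSS}. That flows out of cones are solitons is a theorem of Chan, Lee and Peachey~\cite{CLP}. Deforming the link of a cone to a round sphere is the strategy of Deruelle~\cite{Der}, who treated smooth links.

\smallskip
Theorem~\ref{thm:moduli} is proved in Section~\ref{sec:moduli}. Sections~\ref{sec:stab} and~\ref{sec:cones} deal with the Ricci flow, and Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{thm:flow} and~\ref{thm:main}. Section~\ref{sec:remarks} records what remains open.

\section{Spaces of Riemannian metrics}\label{sec:moduli}

Our reference for infinite dimensional topology is~\cite{BRZ}. A subset of a space is {\em homotopy dense\,} if some homotopy starting at the identity maps the space into the subset at all positive times. A closed subset of an ANR is a {\em $Z$-set\,} if every map from $Q$ can be approximated by maps that miss it; equivalently, its complement is homotopy dense. In a Polish ANR a closed countable union of $Z$-sets is a $Z$-set. If a compact Lie group $G$ acts linearly on a Fr\'echet space, then each invariant open subset $U$ is a $G$-ANR, and $U/G$ is an ANR~\cite{Ant88,Ant05}.

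Throughout this section $N$ is not a torus. Fix an integer $q>n/2+3$. Given a smooth metric $g$, let $G$ be its isometry group. Let $V$ and $V^q$ be the spaces of divergence free symmetric $2$-tensors of class $C^\infty$ and $H^q$.

Ebin's slice theorem~\cite[Section 7]{Ebi} provides a $G$-invariant ball $U^q\subset V^q$ about $0$ and an equivariant map $\exp$ from $U^q$ to $H^q$ metrics. The isometry group of $\exp v$ is the stabilizer $G_v$. The map identifies $U^q/G$ with a neighborhood of $[g]$ in the moduli space of $H^q$ metrics, and $(U^q\cap V)/G$ with the trace of this neighborhood on $\cR$. We call these sets, and their open subsets, {\em charts centered at $g$}.

Let $\cR^q$ be the union of all $H^q$ charts. A distance preserving bijection between $H^q$ metrics is an $H^{q+1}$ diffeomorphism, so $\cR^q$ maps continuously and injectively to the GH space. The charts also show that $\cR$ is an ANR.

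Let $\pi$ be the $L^2$ projection onto divergence free tensors, a pseudodifferential operator of order zero, and let $P=1+\nabla^*\nabla$. Then
\[
\Lambda=\big(\pi P\pi+(1-\pi)P(1-\pi)\big)^{1/2}\ge 1
\]
is elliptic and commutes with $\pi$ and $G$. Its eigenspaces $V_j\subset V$ are finite dimensional, with eigenvalues $\la_j\to\infty$. We use the $G$-invariant Sobolev norms $\|v\|_m=\|\Lambda^mv\|_{L^2}$ for real $m\ge0$.

\begin{lem}\label{lem:fixed}
Let $K\le G$ be a closed subgroup. Then $V^K$ is finite dimensional if and only if $K$ acts transitively on $N$.
\end{lem}
\begin{proof}
If $K$ is transitive, an invariant tensor is determined by its value at one point. Otherwise $C^\infty(N)^K$ is infinite dimensional. The map $u\mapsto\pi(ug)$ sends it to $V^K$. Its kernel is finite dimensional, because $\pi(ug)=0$ means that $ug$ is the Lie derivative of $g$ along a conformal vector field.
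\end{proof}

\begin{lem}\label{lem:homog}
The set $\cH$ of classes of homogeneous metrics is a $Z$-set in $\cR$.
\end{lem}
\begin{proof}
In a chart $\cH$ corresponds to $Z=\{v\in V: G_v\text{ is transitive}\}$. This set is closed. It is $\sigma$-compact by Lemma~\ref{lem:fixed}, since $G$ has countably many conjugacy classes of closed subgroups. Let $U$ be a small convex invariant open neighborhood of $0$ in $V$, and set $Y=U\setminus Z$. The sets $U/G$ form a basis of contractible neighborhoods of $[g]$. By the local criterion for homotopy negligibility~\cite[Section 2]{Tor78}, it suffices to show that $Y/G$ is contractible.

Let $H$ be the normalizer in $G$ of a maximal torus. It meets every component of $G$, and $\chi(G/H)=1$. As $N$ is connected and is not a torus, $H$ is not transitive. So $V^K$ is infinite dimensional for every closed $K\le H$. By Baire's theorem any compact subset of $U^K$ can be moved off $Z$ by an arbitrarily small translation in $V^K$. Hence $Y^K=U^K\setminus Z$ is nonempty and weakly contractible. The space $Y$ has the equivariant homotopy type of an equivariant CW complex~\cite{AE}. It is therefore $H$-contractible, and $Y/H$ is contractible.

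For any coefficient group, Oliver's transfer~\cite{Oli,LMM} is a homomorphism $H^*(Y/H)\to H^*(Y/G)$ whose composition with the pullback is multiplication by $\chi(G/H)$. Thus $Y/G$ is acyclic.

Finally pick $y\in Y^H$. Its $G$-orbit is connected because $H$ meets every component of $G$. A loop in $Y/G$ based at $[y]$ lifts to a path from $y$ to this orbit~\cite[II.6.2]{Bre}, and the path can be closed up inside the orbit. Since $Y$ is simply connected, so is $Y/G$. A simply connected acyclic ANR is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
A chart $O=U/G$ is a Polish ANR. By Toru\'nczyk's theorem~\cite{Tor81} we must show that any sequence of maps $f_i\co Q\to O$ can be approximated, with respect to a given open cover, by maps whose images form a discrete family. By Lemma~\ref{lem:homog} we may assume that the $f_i$ miss $\cH$.

Metrize $V$ and $V/G$ by $\sum_{m\ge1}2^{-m}\min(1,\|v-w\|_m)$. Choose a $1$-Lipschitz function $\e\co O\to(0,1)$ such that the balls of radius $\e(x)$ in $V/G$ about the points $x\in O$ refine the cover. Put $m(v)=\log_2(8/\e([v]))$.

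Let $C_i\subset U$ be the compact preimage of $f_i(Q)$. For $v\in C_i$ Lemma~\ref{lem:fixed} gives nonzero $G_v$-fixed vectors in infinitely many $V_j$. By Tietze extension and averaging, each of them is the value at $v$ of an equivariant map $C_i\to V_j$. Hence for any $J$ there are finitely many equivariant maps $\sigma_j\co C_i\to V_j$, with distinct indices and $\la_j\ge J$, that have no common zero. Normalize them so that $\sum\|\sigma_j\|_0^2=1$, and set
\[
F_i(v)=v+\sum\nolimits_j\la_j^{-m(v)-1/2}\sigma_j(v).
\]
The sum has norm at most $J^{-1/2}$ in $\|\cdot\|_{m(v)}$ and at least $J^{1/2}$ in $\|\cdot\|_{m(v)+1}$. Choosing $J=J_i$ large, inductively, we get three properties: $F_i$ moves $v$ by less than $\e([v])/2$; its image misses the images of $F_1,\dots,F_{i-1}$; and $\|F_i(v)\|_{m(v)+1}>i$.

The maps $F_i$ descend to orbit spaces and yield approximations of the $f_i$ with disjoint images. Suppose a subsequence of $[F_i(v_i)]$ converges in $O$. Along it $\e([v_i])$ is bounded below, so $m(v_i)$ is bounded above, and this contradicts the third property. Thus the images form a discrete family.
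\end{proof}

The next lemma will serve to recognize both $Q$ and $\Sigma^\omega$.

\begin{lem}\label{lem:approx}
Let $O\subset\cR^q$ be open and $Z\subset\cR^q$ compact. Let $L$ be a locally compact separable metric space, $S\subset L$ an $F_{\sigma\delta}$ set, and $\e\co L\to(0,\infty)$ a continuous function. If $f\co L\to\cR$ is continuous with image in $O$, then there is a continuous injection $f'\co L\to O\setminus Z$ with $d_{GH}(f,f')<\e$ and $(f')^{-1}(\cR)=S$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:homog} we may assume that $f$ misses $\cH$. Choose a locally finite family of compact sets $L_i'$, and compact sets $L_i\subset\operatorname{Int}L'_i$ covering $L$, such that $f(L_i')$ lies in a chart $O_i\subset O$ centered at a nonhomogeneous metric.

We alter $f$ step by step. Put $L_{<i}=L_1\cup\dots\cup L_{i-1}$. Step $i$ changes $f$ only on $W=\operatorname{Int}L_i'\setminus L_{<i}$. The change tends to zero at the frontier of $W$, and is so small that the inclusions $f(L_j')\subset O_j$ persist and the total error stays below $\e$. It suffices to make $f|_W$ injective, disjoint from $Z_i=Z\cup f(L_{<i})$, and smooth-valued exactly on $S\cap W$.

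The chart $O_i$ is open in $V^q/G$, which splits off the infinite dimensional Hilbert space $(V^q)^G$ as a factor. Translations in this factor show that the closed $\sigma$-compact set $Z_i\cap O_i$ is a $Z$-set in $O_i$. So we may assume that $f(W)$ misses $Z_i$. It remains to achieve the other two properties by a change smaller than any given positive continuous function on $W$.

Let $\beta$ be a monotone cutoff function on $[0,\infty)$ with $\beta(0)=1$. Replace $f(k)$ by $\beta(t(k)\Lambda)f(k)$, where $t>0$ is small and continuous. Now each $f(k)$ involves only finitely many eigenspaces.

Let $\{e_j\}$ be an $L^2$-orthonormal basis of eigenvectors in $V^G$, with eigenvalues $\mu_j\to\infty$. Choose disjoint infinite index sets $J_0$ and $J_{m,l}$, for integers $m>q$ and $l\ge1$, such that $\mu_j\ge2^{m+l}$ on $J_{m,l}$. Take a countable family of continuous functions $W\to[0,1]$ that separates points and contains the constant $1$. List it as $\xi_j$, $j\in J_0$, with each member repeated infinitely often. Put
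\[
y(k)=\sum\nolimits_{j\in J_0}e^{-j-\mu_j}\xi_j(k)e_j\in V^G .
\]

Write $S\cap W=\bigcap_{m>q}\bigcup_lF_{m,l}$, with $F_{m,l}$ closed in $W$ and increasing in $l$. Let $c_{m,l}\co[0,\infty)\to V^G$ be a path with $\|c_{m,l}\|_m=1$ that turns successively through the directions $e_j$, $j\in J_{m,l}$. Then $\|c_{m,l}\|_{m-1}$ is at most $2^{-m-l}$ and tends to zero at infinity. Set $x_{m,l}(k)=c_{m,l}(1/\dist(k,F_{m,l}))$ off $F_{m,l}$, and $x_{m,l}=0$ on $F_{m,l}$. The sum $x=\sum x_{m,l}$ is a continuous map to $(V^q)^G$.

If $k\in S$, then for each $m$ only finitely many $x_{m,l}(k)$ are nonzero, so $x(k)$ is smooth. If $k\notin S$, then for some $m$ all of them are nonzero, so $\|x(k)\|_m=\infty$.

Now add $t'(k)(x(k)+y(k))$ to $f(k)$, with $t'>0$ small and continuous. The result is smooth exactly when $k\in S$. Its coordinates with large index $j\in J_0$ determine $t'(k)$ and all $\xi_j(k)$, so the new map is injective.
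\end{proof}

\section{Stability of nonnegatively curved Ricci flows}\label{sec:stab}

An {\em $A$-flow\,} is a complete Ricci flow $g_t$, $0<t<T\le\infty$, on a connected $n$-manifold, such that
\[
0\le\Rm\le A/t,\qquad \vol B_t(x,r)\ge r^n/A\quad\text{for } r^2\le T.
\]
It is {\em immortal\,} if $T=\infty$. The definition is invariant under parabolic rescaling. Constants $C$ depend only on $n$ and $A$. By Shi's estimates the metrics $t^{-1}g_t$ have uniformly bounded geometry of all orders. Hamilton's distance estimate~\cite[Section 17]{Ham95} gives
\begin{equation}\label{eq:dist}
d_s-C\sqrt t\le d_t\le d_s\qquad\text{for } s\le t.
\end{equation}
So $d_t$ converges uniformly as $t\to0$ to the {\em initial metric\,} $d_0$. It is a nonnegatively curved Alexandrov metric inducing the manifold topology.

A {\em flow on a topological space\,} $X$ is a flow together with a homeomorphism of its manifold with $X$. Two flows on $X$ are {\em equal\,} if their distance functions agree at all times. We use the following known facts.

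\smallskip
{\em Compactness.} By Hamilton's compactness theorem, pointed $A$-flows with $T$ bounded below subconverge smoothly to an $A$-flow. By \eqref{eq:dist} the Cheeger-Gromov maps are GH approximations of the initial metrics. Suppose in addition that the flows are on one space $X$, and that their initial metrics converge locally uniformly to a proper metric inducing its topology. Then the limit is a flow on $X$, the distances $d_t$ converge locally uniformly, and the Cheeger-Gromov maps converge to the identity.

\smallskip
{\em Existence\,} (\cite[Theorem 1]{BCW}, with rescaling and compactness). The Ricci flow of a closed manifold with $\Rm\ge0$, whose unit balls have volume at least $v$, is an $A$-flow on $(0,T)$. Here $A$ and $T$ depend only on $n$ and $v$. Also, consider complete metrics of bounded curvature with $\Rm\ge-o(1)$ and $\vol B(x,r)\ge vr^n$ for all $x,r$. Any limit of such metrics is the initial metric of an immortal $A$-flow with $A=A(n,v)$.

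\smallskip
{\em Integral curvature bound\,} \cite{Pet}. On a complete manifold with $\sec\ge0$,
\begin{equation}\label{eq:pet}
\int_{B(x,r)}\scal\le C(n)\,r^{n-2}.
\end{equation}

\smallskip
{\em Heat kernel bound\,} \cite[Section 3]{BCW}. On an $A$-flow the kernel of $\partial_t-\Delta-\scal$, and hence that of $\partial_t-\Delta$, is at most
\begin{equation}\label{eq:gauss}
C(t-s)^{-n/2}\exp\big(-d_s(x,y)^2/C(t-s)\big).
\end{equation}

We also need an algebraic remark. Let $h$ be a symmetric tensor with eigenvalues $h_i$, and let $K_{ij}\ge0$ be the sectional curvatures in its eigenbasis. Then
\begin{equation}\label{eq:alg}
2\Rm(h,h):=2\sum_{i\ne j}K_{ij}h_ih_j\le\scal|h|^2 .
\end{equation}
Thus the norm of a solution of the Lichnerowicz heat equation is a subsolution of $\partial_t-\Delta-\scal$.

A {\em pair\,} consists of two $A$-flows $g$, $g'$ on the same space and time interval, with the same initial metric. Their smooth structures need not agree. The pair is {\em trivial\,} if $g=g'$.

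\begin{thm}\label{thm:unique}
Every pair is trivial.
\end{thm}

The proof occupies this section and the next. We measure the difference between the two flows by
\[
E(x,t)=t^{-1/2}\sup\{|d_t(y,z)-d'_t(y,z)|: y,z\in B_t(x,\sqrt t)\}.
\]
This quantity is scale invariant and passes to limits of pairs.

\begin{prop}\label{prop:stab}
There are $\e,\beta,C>0$, depending only on $n$ and $A$, such that if $E(\cdot,t_0)\le\e$, then $E(\cdot,t)\le C(t_0/t)^\beta$ for all $t\in[t_0,T)$.
\end{prop}
\begin{proof}
Rescale so that $t_0=1$, and put $\alpha=1/(4n+4)$.

{\em Step 1. For all $x$ and all $r\ge1$,}
\begin{equation}\label{eq:avg}
\int_{B_0(x,r)}E(\cdot,1)^{1/4}\,dv_1\le Cr^{n-2\alpha}.
\end{equation}
Let $\{x_i\}$ be a maximal $1$-separated set for $d_0$, and let $B_i=B_0(x_i,C_1)$ with $C_1$ large. Let $m_i$ be the sum, over both flows, of $\int_0^1\int_{B_i}\scal\,dv_t\,dt$. The ball $B_0(x,r)$ contains at most $Cr^n$ of the points $x_i$, and by \eqref{eq:pet} the corresponding $m_i$ sum to at most $Cr^{n-2}$. By H\"older's inequality it suffices to prove that $E(\cdot,1)\le C\rho$ on $B_0(x_i,1)$ whenever $\rho^{n+1}\ge m_i$ and $\rho>0$. By \eqref{eq:dist} we may assume that $\rho$ is small.

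For $0<s<1$ put $J=dv_s/dv_1$. As $g_s\ge g_1$, we have $|\cdot|_{g_s}\le J|\cdot|_{g_1}$, and $\int_{B_i}(J-1)\,dv_1\le m_i$. Let $y,z$ be within $d_0$-distance $C$ of $x_i$. The balls $B_s(y,\rho)$ and $B_s(z,\rho)$ have $v_1$-measure at least $\rho^n/2A$. The segment inequality~\cite[Theorem 2.11]{CC} for $g_1$ gives a minimal $g_1$-geodesic between points of these balls along which $J-1$ has integral at most $Cm_i\rho^{-n}\le C\rho$. Hence $d_s(y,z)\le d_1(y,z)+C\rho$. Let $s\to0$ and argue in the same way for $g'$. Both $d_1(y,z)$ and $d_1'(y,z)$ are then within $C\rho$ of $d_0(y,z)$, as required.

{\em Step 2. If $\e$ is small, there is a diffeomorphism $F$ from the manifold of $g$ to that of $g'$, with uniformly bounded derivatives of all orders at time $1$, such that}
\[
d_1'(F(x),x)\le1,\qquad |F^*g_1'-g_1|(x)\le CE(x,1)^{1/4}.
\]
Let $\nu_x$ be the image under the $g_1$-exponential map at $x$ of a fixed smooth radial probability measure with small support. Define $F(x)$ as the center of mass of $\nu_x$ for $g_1'$, that is, the minimum point of $y\mapsto\int d_1'(y,z)^2d\nu_x(z)$. This function is smooth in $(x,y)$ with bounded derivatives, and is uniformly convex in $y$ near its minimum. So the derivatives of $F$ are bounded.

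Write $E=E(x,1)$ and let $x'\in B_1(x,1/4)$. The function defining $F(x')$ differs by at most $CE$ from the analogous function for $d_1$, which has a nondegenerate minimum at $x'$. Hence $d_1'(F(x'),x')\le C\sqrt E$, and $F$ distorts distances in $B_1(x,1/4)$ by at most $C\sqrt E$. Taylor's formula along a geodesic of length $E^{1/4}$ gives the bound on $F^*g_1'-g_1$. Completeness now makes $F$ a covering map. It is homotopic to the identity of the underlying space, so it is a diffeomorphism.

{\em Step 3. Comparison of the flows.} Let $\hat g=g+h$ be the Ricci-DeTurck flow with background $g$ and with $\hat g_1=F^*g_1'$. We use its standard theory~\cite{Shi,CZ}, \cite[Appendix A]{BK}. For a small $\delta>0$ the solution continues as long as $|h|\le\delta$, and it satisfies $|\nabla^kh|\le C_kt^{-k/2}$. Moreover $\hat g_t=F_t^*g_t'$ for diffeomorphisms $F_t$ with $F_1=F$ and $|\partial_tF_t|\le C|\nabla h|$. Finally,
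\[
(\partial_t-\hat g^{ab}\nabla_a\nabla_b)|h|^2\le-2\hat g^{ab}\langle\nabla_ah,\nabla_bh\rangle+4\Rm(h,h)+C|h|\big(|h|^2/t+|\nabla h|^2\big).
\]
Let $u=|h|^p$ with $1<p<2$. (At zeros of $h$ use $(|h|^2+\sigma)^{p/2}$ and let $\sigma\to0$.) If $\delta$ is small compared with $p-1$, then \eqref{eq:alg} gives
\[
(\partial_t-\hat g^{ab}\nabla_a\nabla_b)u\le-\tfrac{p-1}2|h|^{p-2}|\nabla h|^2+(p\scal+C\delta/t)u .
\]

Suppose that $|h|\le\delta$ on $[1,\tau]$. Fix $x$ and put $\phi=\exp(-d_\tau(x,\cdot)/\sqrt\tau)$. Then $|\nabla\phi|\le\phi/\sqrt\tau$ at all times $t\le\tau$. Multiply by $\phi$ and integrate by parts. The terms containing $\nabla\hat g$ or $\nabla\phi$ are absorbed by the negative term, at the cost of $C_p\tau^{-1}\int\phi u$. Since $\partial_tdv=-\scal dv$, we obtain
\[
\frac d{dt}\int\phi u\,dv\le\Big(\frac{C(p-1+\delta)}t+\frac{C_p}\tau\Big)\int\phi u\,dv.
\]
Fix $p$ and then $\delta$ so that $C(p-1+\delta)\le\alpha/2$. By Step 2, \eqref{eq:dist} and \eqref{eq:avg}, the integral at time $1$ is at most $C\tau^{n/2}\min(\e^{1/4},\tau^{-\alpha})$. The gradient bound on $h$ turns the integral estimate at time $\tau$ into a pointwise one:
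\[
|h|^{p+n}(x,\tau)\le C\tau^{\alpha/2}\min(\e^{1/4},\tau^{-\alpha})\le C\e^{1/16}\tau^{-\alpha/4}.
\]
For small $\e$ this gives $|h|\le\delta/2$. So the solution exists on $[1,T)$, and $|h|\le Ct^{-2\beta}$ for some $\beta\in(0,1/4)$. Interpolation gives $|\nabla h|\le Ct^{-1/2-\beta}$. As $g'$ is nonincreasing, it follows that $d_t'(F_t(y),y)\le Ct^{1/2-\beta}$ for all $y$. The last estimate and the bound on $h$ prove the proposition.
\end{proof}

From now on $\e$ is the constant of Proposition~\ref{prop:stab}. We call $(x,t)$ {\em bad\,} if $E(x,t)>\e$. If there are no bad points at some times $t_k\to0$, then $E\equiv0$, so the pair is trivial. Hence a nontrivial pair has bad points at every small time.

\begin{lem}\label{lem:tangent}
There is $R=R(n,A)$ with the following property. If $(x,t)$ is bad and $Rt\le T$, then for some $y$ with $d_0(x,y)\le R\sqrt t$ the tangent cone of $d_0$ at $y$ is the initial metric of a nontrivial immortal pair.
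\end{lem}
\begin{proof}
Fix $\theta<1$ with $C\theta^\beta<\e$. We claim that for a large $R'$, if $(x,t)$ is bad and $R't\le T$, then some $(x',\theta t)$ with $d_0(x,x')\le R'\sqrt t$ is bad. Otherwise, rescale counterexamples to $t=1$ and pass to a limit. This gives a pair with $E(\cdot,\theta)\le\e$ and $E(x,1)\ge\e$, contrary to Proposition~\ref{prop:stab}.

Iterating the claim gives bad points $(x_k,\theta^kt)$ with $x_k\to y$ and $d_0(x_k,y)\le R\sqrt{\theta^kt}$. Rescale about $y$ so that $\theta^kt$ becomes $1$. A limit pair has $E\ge\e$ somewhere.
\end{proof}

\section{Flows out of cones}\label{sec:cones}

Let $X$ be the open cone over a compact space $Y$, with vertex $o$, radial function $r$ and dilations $\delta_\la$. A {\em cone metric\,} on $X$ is the Euclidean cone over a metric on $Y$. For a metric $d$ on $X$ put $d^\la=\la^{-1}\delta_\la^*d$. For a flow $g$ on $X$ let $g^\la$ be the flow with distances $(d_{\la^2t})^\la$.

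The first assertion below is essentially in~\cite{CLP}. We prove the form that we need.

\begin{lem}\label{lem:soliton}
Let $g$ be an immortal $A$-flow on $X$ whose initial metric is a cone metric. Then $g^\la=g$ for all $\la$. The function $f_t=r^2/4+\int_0^ts\scal_s\,ds$ is smooth and satisfies
\[
\nabla^2f=t\Ric+g/2,\qquad|\nabla f|^2=f+O(t).
\]
The flow of $\nabla f$ for time $\sigma$ is $\delta_{e^{\sigma/2}}$. If the cone is a metric product $\R\times X'$, then $g$ is the product of $\R$ and a flow on $X'$.
\end{lem}
\begin{proof}
Fix $L$. The metrics $g_s$ converge to a cone without collapse as $s\to0$. So \cite[Section 4]{CC} gives smooth functions $b_s$ on $\{r<2L\}$ with $b_s\to r^2/4$ uniformly, $|\nabla b_s|\le CL$, and $\int|\nabla^2b_s-g_s/2|^2dv_s\to0$. Multiply $b_s$ by a cutoff function from~\cite[Theorem 6.33]{CC} that equals $1$ on $\{r\le L\}$. By Bochner's formula the Hessian of the product has $L^1$ norm at most $CL^n$.

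Let $u$ solve the heat equation with this product as its value at time $s$. The tensor $k=\nabla^2u-t\Ric-g/2$ solves the Lichnerowicz heat equation. Let $s\to0$, with $L\to\infty$ slowly. By \eqref{eq:pet}, \eqref{eq:gauss} and \eqref{eq:alg}, $k\to0$ locally uniformly at positive times. By \eqref{eq:gauss}, $|u-r^2/4|\le C(r\sqrt t+t)+o(1)$. So the solutions subconverge smoothly to some $u$ with $\nabla^2u=t\Ric+g/2$ and $u\to r^2/4$ as $t\to0$. Taking the trace shows that $u-nt/2=f$.

The divergence of the Hessian equation is $2\Ric(\nabla f)=-t\nabla\scal$. It implies that $\xi=\nabla f$ does not depend on $t$, and that $|\nabla f|^2+t^2\scal-f$ is constant in space. The unique zero of $\xi$ is the minimum point of each $f_t$, which must be $o$. So the constant is $O(t)$.

Since $\mathcal L_\xi g=g-t\partial_tg$, the flow $\varphi_\sigma$ of $\xi$ satisfies $\varphi_\sigma^*g_{e^\sigma t}=e^\sigma g_t$. Thus $\varphi_\sigma$ is a homothety of $d_0$ that fixes $o$ and multiplies $r$ by $e^{\sigma/2}$. Its orbits have $d_0$-speed at most $r/2$, because $|\xi|_{g_t}^2=r^2/4+O(t)$. Hence they are the rays of the cone. This proves that $\varphi_\sigma=\delta_{e^{\sigma/2}}$ and $g^\la=g$.

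If $X=\R\times X'$, apply the above to two vertices on the same line. The difference of the two potentials is an affine function of the $\R$-coordinate. So this coordinate is smooth, and its gradient is parallel and independent of $t$. The flow splits accordingly.
\end{proof}

We prove Theorem~\ref{thm:unique} by induction on $n$. Flows of dimension $1$ are static. So let $n\ge2$ and assume the theorem in dimension $n-1$, for all $A$. By Lemma~\ref{lem:soliton}, an immortal pair out of a cone that splits off a line is trivial. In particular, by Lemma~\ref{lem:tangent}, {\em a pair whose initial metric is smooth Riemannian is trivial.} By the same lemma it remains to treat immortal pairs out of cones.

For two immortal $A$-flows on $X$ put
\[
\Theta(g,g')=\max\{|d_1(y,z)-d_1'(y,z)|: r(y),r(z)\le R_1\},
\]
where $R_1=R_1(n,A)$ is large.

\begin{lem}\label{lem:gap}
An immortal pair out of a cone metric with $\Theta(g,g')\le\e$ is trivial.
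\end{lem}
\begin{proof}
Suppose that $(x,1)$ is bad. Tangent cones at points other than $o$ split off a line, so Lemma~\ref{lem:tangent} gives $r(x)\le R$. Then $B_1(x,1)\subset\{r\le R_1\}$, and $E(x,1)\le\Theta\le\e$, a contradiction. So there are no bad points at time $1$, and by self-similarity there are none at any time.
\end{proof}

This gap lets us carry uniqueness from one cone to another. Convergence of metrics on $X$ will mean locally uniform convergence.

\begin{lem}\label{lem:transport}
Let $g,g'$ be an immortal pair out of a cone metric on $X$. Let $g_j,g_j'$ be immortal $A$-flows on $X$ with initial metrics $e_j,e_j'$. Assume that
\begin{enumerate}
\item[\textup{(a)}] $e_j\to d_1$ and $e_j'\to d_1'$;
\item[\textup{(b)}] if $\la_j\to\infty$ along a subsequence, then along a further subsequence $e_j^{\la_j}$ and $(e'_j)^{\la_j}$ converge to the same cone metric;
\item[\textup{(c)}] $\Theta(g_j^{\mu_j},(g_j')^{\mu_j})\to0$ for some $\mu_j\to\infty$.
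\end{enumerate}
Then $g=g'$.
\end{lem}
\begin{proof}
Suppose not, so that $\Theta(g,g')>\e$. The function $\Theta_j(\la)=\Theta(g_j^\la,(g_j')^\la)$ is continuous in $\la$. By (a), compactness, and uniqueness for smooth initial metrics, $g_j$ and $g_j'$ converge to the shifted flows $g_{1+t}$ and $g'_{1+t}$. By self-similarity, for each fixed $\la$,
\[
\Theta_j(\la)\to\max\nolimits_{\{r\le R_1\}}|d_{1+\la^{-2}}-d'_{1+\la^{-2}}|.
\]
The limit exceeds $\e$ when $\la$ is large. So $\Theta_j(\nu_j)>\e$ for some $\nu_j\to\infty$ with $\nu_j\le\mu_j$. By (c) there are $\la_j\ge\nu_j$ with $\Theta_j(\la_j)=\e$. By (b) the flows rescaled by $\la_j$ subconverge to a pair out of a cone metric with $\Theta=\e$. This contradicts Lemma~\ref{lem:gap}.
\end{proof}

\begin{lem}\label{lem:round}
For $0<c\le1$, every immortal pair out of the cone $dr^2+c^2r^2g_{S^{n-1}}$ is trivial.
\end{lem}
\begin{proof}
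Suppose there is a nontrivial pair for some $c_0$. Enlarge $A$ so that the existence statement applies to manifolds of asymptotic volume ratio at least $c_0^{n-1}$. Let $c$ be the supremum of the parameters that admit a nontrivial pair of immortal $A$-flows. By Lemma~\ref{lem:gap} and compactness it is attained, by a pair $g,g'$. We have $c<1$, because $\R^n$ splits off a line.

For a rotation $\psi$ near the identity, $\Theta(g,\psi^*g)\le\e$. So $g$ is $SO(n)$-invariant by Lemma~\ref{lem:gap}. The rays of $X$ are gradient lines of the invariant function $f_1$. Hence $g_1=d\varrho^2+\phi(\varrho)^2g_{S^{n-1}}$, where $\varrho$ is a function of $r$ with $|\varrho-r|\le C$. Here $\phi$ is concave, and $\phi'$ decreases from $1$ to $c$.

Define $e_j$ by replacing $\phi$ with $(1-\frac1j)\phi+\frac1j\varrho$, and define $e_j'$ from $g'$ in the same way. These smooth metrics have bounded nonnegative curvature operator, and they start immortal $A$-flows $g_j,g'_j$. They are $(1+o(1))$-bi-Lipschitz to $g_1$ and $g_1'$, so (a) and (b) of Lemma~\ref{lem:transport} hold. For fixed $j$ both are asymptotic to the round cone with parameter $(1-\frac1j)c+\frac1j>c$. By the maximality of $c$ and compactness, $\Theta(g_j^\la,(g'_j)^\la)\to0$ as $\la\to\infty$. This gives (c). Hence $g=g'$, a contradiction.
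\end{proof}

For a general cone we need two curvature computations. The second is a case of the gluing theorem of~\cite{Sch}. Consider a metric $d\rho^2+k_\rho$ on the product of an interval and a closed manifold $Y$, and put $B=\frac12\partial_\rho k$. In the splitting $\Lambda^2TY\oplus(\partial_\rho\wedge TY)$ the curvature operator has diagonal blocks $\Rm(k)-\Lambda^2B$ and $B^2-\partial_\rho B$. The off-diagonal block is $d^\nabla B$.

\begin{lem}\label{lem:curv}
\textup{(1)} Let $\gamma_s$, $s\in[0,1]$, be a smooth path of metrics on $Y$ with $\Rm>1$ and $\partial_s\gamma<0$. Put $s(\rho)=1-(a/\rho)^\delta$. For small $\delta>0$ the metric $d\rho^2+\rho^2\gamma_{s(\rho)}$ has bounded nonnegative curvature operator on $\{\rho\ge a\}$.

\textup{(2)} Let $k_\rho$ be continuous, and smooth with $\Rm(d\rho^2+k_\rho)\ge0$ on each side of $\rho=0$. Suppose that the jump $J=B_--B_+$ at $\rho=0$ is positive definite. Then changes near $\rho=0$ produce smooth metrics with $\Rm\ge-o(1)$ that converge uniformly to the given one.
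\end{lem}
\begin{proof}
(1) Put $w=\rho\,ds/d\rho=\delta(1-s)$, so that $\rho\,dw/d\rho=-\delta w$. In orthonormal frames the diagonal blocks of $\rho^2\Rm$ are
\[
\Rm(\gamma)-1+O(w)\qquad\text{and}\qquad-\tfrac w2\partial_s\gamma+O(\delta w).
\]
The off-diagonal block is $O(w)$. Since $0<w\le\delta$, the matrix is positive for small $\delta$.

(2) Mollify $k$ in $\rho$ by an even kernel $\chi$ that is supported in $[-\eta,\eta]$ and nonincreasing on $[0,\eta]$. Patch the result to $k$ by a fixed cutoff away from $\rho=0$. For $|\rho|>\eta$ the curvature changes by $o(1)$ as $\eta\to0$.

For $|\rho|\le\eta$ put $\theta=\int_\rho^\infty\chi$. Up to $o(1)$, the new curvature operator is $\theta\Rm_-+(1-\theta)\Rm_+$ plus the block diagonal operator with blocks
\[
\theta(1-\theta)\Lambda^2J\qquad\text{and}\qquad\chi J-\theta(1-\theta)J^2.
\]
Both blocks are nonnegative for small $\eta$, because $\theta(1-\theta)\le\eta\chi(\rho)$.
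\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $g,g'$ be an immortal pair out of the cone over $(Y,d_Y)$. If $n=2$, then $Y$ is a circle and Lemma~\ref{lem:round} applies. So let $n\ge3$. Each construction below is made for both $g$ and $g'$.

{\em Step 1. Smoothing the link.} Let $\Omega_j=\{f_1\le j^2/4\}$, a convex domain for $g_1$. Its boundary is a sphere, which we identify with $Y$ along the rays. On the boundary $r=j+o(1)$. By Lemma~\ref{lem:soliton}, for large $j$ its second fundamental form is at least $(2|\nabla f|)^{-1}>a_j^{-1}$, where $a_j=j+1$. By the Gauss equation the metric $\gamma_j=a_j^{-2}g_1|_{\partial\Omega_j}$ has $\Rm>1$. Its volume is bounded below, because
\[
\int_{\partial\Omega_j}|\nabla f|=\int_{\Omega_j}\Delta f\ge\frac n2\vol\Omega_j .
\]

The distance functions of $\gamma_j$ converge uniformly to $d_Y$. Indeed, by \eqref{eq:dist} the metrics $a_j^{-1}d_1$ on $\partial\Omega_j$ converge to $2\sin(d_Y/2)$, and this gives the lower bound. For the upper bound take two points at $d_Y$-distance $\theta$, with $\theta$ small. Join them by a minimal $g_1$-geodesic. It lies in $\Omega_j$ and has length at most $(\theta+o(1))j$. Push it to $\partial\Omega_j$ along $\nabla f$. This takes time at most $C\theta$, and $|\nabla^2f|\le C$, so the length grows by a factor of at most $1+C\theta$. Subdividing geodesics of $Y$ completes the argument.

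{\em Step 2. Paths to a round sphere.} The Ricci flows of $\gamma_j$ and $\gamma_j'$ are $A'$-flows on a fixed interval $(0,3s_0)\subset(0,1)$, for some $A'$. Pass to a subsequence along which both converge. By the inductive hypothesis they have the same limit $\bar\gamma_s$, a flow on $Y$ out of $d_Y$. For $s>0$ it satisfies $\Rm\ge(1-2(n-2)s)^{-1}>1$.

By~\cite{Ham82,Ham88,BW} the path $\bar\gamma_s$, $0<s\le2s_0$, extends to a smooth path of metrics with $\Rm>0$, defined on $(0,1]$ and ending at a round metric. Multiply the extension by a function that equals $1$ up to $2s_0$ and then decreases fast enough. We thus arrange that $\Rm(\bar\gamma_s)>1$ and $\partial_s\bar\gamma_s<0$ on all of $(0,1]$.

Define $\gamma_{j,s}$ as follows. For $s\le s_0$ it is the Ricci flow of $\gamma_j$. For $s\ge2s_0$ it is $\bar\gamma_s$, transplanted by the Cheeger-Gromov diffeomorphism. In between, interpolate with a fixed cutoff in $s$. For large $j$ this path satisfies the hypotheses of Lemma~\ref{lem:curv}(1). Its distance functions converge to those of $\bar\gamma_s$ uniformly in $s\in[0,1]$, where $\bar\gamma_0$ stands for $d_Y$.

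{\em Step 3. Attaching an end.} Attach to $(\Omega_j,g_1)$ the end
\[
d\rho^2+\rho^2\gamma_{j,s_j(\rho)},\qquad\rho\ge a_j,\qquad s_j(\rho)=1-(a_j/\rho)^{\delta_j}.
\]
Use the same $\delta_j\to0$ for $g$ and $g'$. Take it so small that Lemma~\ref{lem:curv}(1) applies and $\delta_j\max|\partial_s\gamma_{j,s}|\to0$. Identify the resulting space with $X$ by translating along each ray outside $\Omega_j$; then $|\rho-r|\le2$. Let $e_j$ be its length metric.

The second fundamental form of $\partial\Omega_j$ is greater than $a_j^{-1}$ on the inside and less than $a_j^{-1}$ on the outside. So Lemma~\ref{lem:curv}(2) applies. The asymptotic volume ratio of $e_j$ is determined by $\bar\gamma_1$ and does not depend on $j$. By the Bishop-Gromov inequality and the existence statement, after enlarging $A$ the metrics $e_j,e_j'$ start immortal $A$-flows $g_j,g_j'$.

{\em Step 4. Verification of Lemma~\ref{lem:transport}.} The metrics $\rho^2\gamma_{j,s_j(\rho)}$ increase with $\rho$. So $\Omega_j$ is convex for $e_j$, and $e_j=d_1$ on $\Omega_j$. This gives (a).

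Let $\la_j\to\infty$. Pass to a subsequence so that $a_j/\la_j\to a\in[0,\infty]$ and $s_j(\max(\la_j,a_j))\to s$. Note that $s=0$ if $a>0$. We claim that $e_j^{\la_j}$ converges to the cone metric over $\bar\gamma_s$.

After rescaling, $\Omega_j$ converges by \eqref{eq:dist} to the ball $\{r\le a\}$ of the original cone. When $\rho/\la_j$ stays in a compact subset of $(0,\infty)$, the metric $\gamma_{j,s_j(\rho)}$ varies by a factor $1+o(1)$. So the rescaled end converges, in its own length metric, to the part $\{r\ge a\}$ of the cone over $\bar\gamma_s$. If $a=0$ we also use that $\{r\le\eta\la_j\}$ has diameter $O(\eta\la_j)$. A shortest path meets $\Omega_j$ in at most one interval, so the glued metrics converge as claimed. The limit is the same for $e_j'$, which gives (b).

Finally choose $\mu_j\ge a_j$ with $s_j(\mu_j)\to1$. The limit cone is then round, so (c) follows from Lemma~\ref{lem:round} and compactness. Thus $g=g'$.
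\end{proof}

\section{Proofs of main results}\label{sec:proofs}

Let $N$ be a spherical space form. Volume is continuous on $\bM$~\cite{BGP}. By Gromov's compactness theorem, a closed subset of $\bM$ is compact exactly when the diameter is bounded above and the volume is bounded below on it. In particular $\bM$ is locally compact and Polish.

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
By existence and compactness, each $X\in\bM$ is the initial metric of an $A$-flow $g^X$ on a manifold diffeomorphic to $N$, with $\Rm\ge\kappa$. The constants $A$ and $T$ can be chosen locally independent of $X$. By Theorem~\ref{thm:unique} the flow is determined by $X$. A partition of unity provides a continuous function $\tau$ that stays below these local existence times.

If $X_j\to X$, then every subsequential smooth limit of $g^{X_j}$ is a flow out of $X$, so it equals $g^X$. This proves continuity into $\cR$. The behavior as $t\to0$ follows from \eqref{eq:dist}.

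It remains to check that $[g_t^X]\in\cR^+$. If $\kappa>0$, then $\Rm\ge\kappa/(1-2(n-1)\kappa t)>\kappa$. Let $\kappa=0$. By Hamilton's strong maximum principle~\cite{Ham86}, for times in a dense set the image of $\Rm$ is parallel, and hence is the holonomy algebra. Every metric on $S^n$ has holonomy $SO(n)$. Indeed, by the theorems of de Rham and Berger the alternatives would give a parallel form of intermediate degree or a nonround symmetric sphere. So $\Rm>0$ at these times, and therefore at all positive times. In both cases $\Ric>0$, so the diameter strictly decreases.
\end{proof}

\begin{lem}\label{lem:AR}
$\cR^+$ and $\bM$ are absolute retracts, and $\M_>$ is homotopy dense in $\bM$.
\end{lem}
\begin{proof}
By scaling, $\cR^+$ is homeomorphic to $\cR_1\times\R$, where $\cR_1$ consists of the unit volume classes with $\Rm>0$. So $\cR_1$ is an ANR. The normalized Ricci flow is a continuous semiflow on $\cR_1$. By~\cite{Ham82,Ham88,BW} every orbit converges to a class of constant curvature. The estimates there are uniform on compact sets of initial metrics, and so is the convergence. There is only one such class, because diffeomorphic spherical space forms are isometric~\cite{dR}. Since $\cR_1$ is locally contractible, each compact subset contracts in it. Thus $\cR_1$ and $\cR^+$ are contractible.

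The homotopy $(X,u)\mapsto[g^X_{u\tau(X)}]$ starts at the identity of $\bM$. It maps into $\M_>$ for $u>0$, and its final map factors continuously through $\cR^+$. After decreasing $\tau$, its tracks refine any given open cover. So $\bM$ is an ANR by Hanner's domination criterion~\cite{Han}, and it is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $O\subset\cR^q$ be the open set where $\Rm>\kappa$ and $\diam<D$. Smooth approximation shows that $O\subset\bM$. A point of $O$ lies in $\M$ exactly when it is smooth. Flowing for a short variable time and then applying Lemma~\ref{lem:approx} gives the following.

\smallskip
$(\star)$ {\em Let $L,S,Z,\e$ be as in Lemma~\ref{lem:approx}. Every continuous map $L\to\bM$ is $\e$-close to a continuous injection $f'\co L\to O\setminus Z$ with $(f')^{-1}(\M)=S$.}

\smallskip
(1) By $(\star)$ with $L=Q\sqcup Q$, any two maps $Q\to\bM$ can be approximated by maps with disjoint images. A locally compact ANR with this property is a $Q$-manifold~\cite{Tor80}. It is contractible by Lemma~\ref{lem:AR}, and connected $Q$-manifolds are homogeneous.

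(3) Now the diameter and the volume are bounded above on $\bM$. For any $\la_0>0$ the homotopy $X\mapsto\la X$, $\la\in[\la_0,1]$, is proper. For small $\la_0$ it moves $\bM$ off any given compact set. By Wong's criterion~\cite[p.~275]{Cur} this implies $\bM\cong\bM\times[0,1)$. Homotopy equivalent $Q$-manifolds become homeomorphic after multiplication by $[0,1)$~\cite[Theorem 21.2]{Cha}. Hence $\bM\cong Q\times[0,1)\cong Q^\omega\setminus\{*\}$.

Call a subset $\M$ of a $Q$-manifold $\bM$ an {\em absorber\,} if it satisfies two conditions.
\begin{enumerate}
\item[(i)] It is an $F_{\sigma\delta}$ set contained in a countable union of $Z$-sets.
\item[(ii)] Let $K$ be a compactum, $B\subset K$ a closed set and $S\subset K$ an $F_{\sigma\delta}$ set. Let $f\co K\to\bM$ embed $B$ as a $Z$-set, with $f^{-1}(\M)\cap B=S\cap B$. Then $f$ can be approximated rel $B$ by embeddings $f'$ onto $Z$-sets with $(f')^{-1}(\M)=S$.
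\end{enumerate}
Any two absorbers in a $Q$-manifold are ambiently homeomorphic, and $\Sigma^\omega$ is an absorber in $Q^\omega\setminus\{*\}$; see \cite[Section 1.7]{BRZ} and \cite[Section 7]{Bel1}. So it suffices to verify (i) and (ii).

By $(\star)$, every compact subset of $\cR^q$ meets $\bM$ in a $Z$-set. Countably many charts cover $\cR$, and bounded sets in $H^{q+1}$ are precompact in $H^q$. So $\M$ lies in a union of compact sets $C_i\subset\cR^q$, each contained in a chart. On $C_i$ the GH and $H^q$ topologies agree. The smooth points of a chart form the $F_{\sigma\delta}$ set $\bigcap_m\bigcup_l\{\|v\|_m\le l\}$. The conditions on curvature and diameter are open or closed. Hence each $C_i\setminus\M$ is a $G_{\delta\sigma}$ set, and
\[
\M=\bigcup\nolimits_iC_i\setminus\bigcup\nolimits_i(C_i\setminus\M)
\]
is $F_{\sigma\delta}$. This proves (i).

For (ii), first push $L=K\setminus B$ off the $Z$-set $f(B)$. Then apply $(\star)$ on $L$ with a small function $\e(k)<\dist(f(k),f(B))$. Together with $f|_B$ the result is an embedding $f'$ of $K$ with $(f')^{-1}(\M)=S$. Its image is compact and is a countable union of $Z$-sets, so it is a $Z$-set.

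(2) Homotopy density is in Lemma~\ref{lem:AR}. In view of (3) only the case $\kappa=0$, $D=\infty$ remains. Rescale each metric of diameter $d$ to have diameter $d/(1+d)$. This identifies $\M$ with an open subset of the corresponding hyperspace for $D=1$. So $\M$ is a $\Sigma^\omega$-manifold. It is contractible, being homotopy dense in $\bM$. Hence it is homeomorphic to $\Sigma^\omega$~\cite{BM}.
\end{proof}

\section{Remarks on the scope of the results}\label{sec:remarks}

For $n=3$ the space $\bM$ consists of Alexandrov metrics on $N$ of curvature at least $\kappa$. We have not addressed whether it contains all those of diameter at most $D$. That is the smoothing problem for Alexandrov $3$-manifolds.

When $\kappa=0$ and $D=\infty$, Theorem~\ref{thm:main} does not say which contractible $Q$-manifold $\bM$ is. In this case $\bM$ is the product of $\R$ and the set of spaces of diameter $1$. The answer therefore depends on the topology of the collapsing end of that set.

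For $n\ge4$ the Ricci flow does not preserve nonnegative sectional curvature, so Theorem~\ref{thm:flow} concerns the curvature operator only. Section~\ref{sec:moduli}, on the other hand, applies to every open curvature condition. For sectional curvature the missing ingredient is a GH continuous way to smooth limit spaces.

\begin{quest}
Is the GH hyperspace of $C^\infty$ metrics on $S^4$ with $\sec>0$ locally contractible?
\end{quest}

\small
\begin{thebibliography}{Ham95}

\bibitem[AB98]{AB} S.~M. Ageev and S.~A. Bogatyi, \emph{The Banach-Mazur compactum is not homeomorphic to the Hilbert cube}, Russian Math. Surveys 53 (1998), 205--207.

\bibitem[Ant88]{Ant88} S.~A. Antonyan, \emph{Retraction properties of an orbit space}, Mat. Sb. 137 (1988), 300--318.

\bibitem[Ant00]{Ant00} S.~A. Antonyan, \emph{The topology of the Banach-Mazur compactum}, Fund. Math. 166 (2000), 209--232.

\bibitem[Ant05]{Ant05} S.~A. Antonyan, \emph{Extending equivariant maps into spaces with convex structure}, Topology Appl. 153 (2005).

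\bibitem[AE07]{AE} S.~A. Antonyan and E.~Elfving, \emph{The equivariant homotopy type of $G$-ANR's for compact group actions}, Manuscripta Math. 124 (2007).

\bibitem[BCW19]{BCW} R.~H. Bamler, E.~Cabezas-Rivas and B.~Wilking, \emph{The Ricci flow under almost non-negative curvature conditions}, Invent. Math. 217 (2019), 95--126.

\bibitem[BK22]{BK} R.~H. Bamler and B.~Kleiner, \emph{Uniqueness and stability of Ricci flow through singularities}, Acta Math. 228 (2022), 1--215.

\bibitem[BRZ96]{BRZ} T.~Banakh, T.~Radul and M.~Zarichnyi, \emph{Absorbing sets in infinite-dimensional manifolds}, VNTL Publishers, L'viv, 1996.

\bibitem[Bel18a]{Bel1} I.~Belegradek, \emph{Hyperspaces of smooth convex bodies up to congruence}, Adv. Math. 332 (2018), 176--198.

\bibitem[Bel18b]{Bel2} I.~Belegradek, \emph{The Gromov-Hausdorff hyperspace of nonnegatively curved $2$-spheres}, Proc. Amer. Math. Soc. 146 (2018).

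\bibitem[BM86]{BM} M.~Bestvina and J.~Mogilski, \emph{Characterizing certain incomplete infinite-dimensional absolute retracts}, Michigan Math. J. 33 (1986), 291--313.

\bibitem[BW08]{BW} C.~B\"ohm and B.~Wilking, \emph{Manifolds with positive curvature operators are space forms}, Ann. of Math. 167 (2008), 1079--1097.

\bibitem[Bou75]{Bou} J.-P. Bourguignon, \emph{Une stratification de l'espace des structures riemanniennes}, Compositio Math. 30 (1975), 1--41.

\bibitem[Bre72]{Bre} G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[BGP92]{BGP} Yu.~Burago, M.~Gromov and G.~Perelman, \emph{A.~D. Aleksandrov spaces with curvatures bounded below}, Russian Math. Surveys 47 (1992), 1--58.

\bibitem[CLL26]{CLL} P.-Y. Chan, L.~Lavoyer and M.-C. Lee, \emph{Weak stability of Ricci flow with almost WPIC1 curvature}, arXiv:2611.16910.

\bibitem[CLP24]{CLP} P.-Y. Chan, M.-C. Lee and L.~T. Peachey, \emph{Expanding Ricci solitons coming out of weakly PIC1 metric cones}, arXiv:2404.12755.

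\bibitem[Cha76]{Cha} T.~A. Chapman, \emph{Lectures on Hilbert cube manifolds}, Amer. Math. Soc., 1976.

\bibitem[CC96]{CC} J.~Cheeger and T.~H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996), 189--237.

\bibitem[CZ06]{CZ} B.-L. Chen and X.-P. Zhu, \emph{Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Differential Geom. 74 (2006), 119--154.

\bibitem[Cur78]{Cur} D.~W. Curtis, \emph{Growth hyperspaces of Peano continua}, Trans. Amer. Math. Soc. 238 (1978), 271--283.

\bibitem[dR64]{dR} G.~de Rham, \emph{Reidemeister's torsion invariant and rotations of $S^n$}, Differential Analysis (Bombay Colloquium), 1964, 27--36.

\bibitem[Der16]{Der} A.~Deruelle, \emph{Smoothing out positively curved metric cones by Ricci expanders}, Geom. Funct. Anal. 26 (2016), 188--249.

\bibitem[DSS22]{DSS} A.~Deruelle, F.~Schulze and M.~Simon, \emph{Initial stability estimates for Ricci flow and three dimensional Ricci-pinched manifolds}, arXiv:2203.15313.

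\bibitem[Ebi70]{Ebi} D.~G. Ebin, \emph{The manifold of Riemannian metrics}, Proc. Sympos. Pure Math. 15, Amer. Math. Soc., 1970, 11--40.

\bibitem[Flo26]{Flo} L.~Flower, \emph{On the uniqueness of Ricci flows from certain Alexandrov spaces}, arXiv:2610.03129.

\bibitem[FLS26]{FLS} L.~Flower, M.-C. Lee and F.~Schulze, \emph{Uniqueness of Ricci flows from singular initial data}, arXiv:2611.06814.

\bibitem[Ham82]{Ham82} R.~S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.

\bibitem[Ham86]{Ham86} R.~S. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986), 153--179.

\bibitem[Ham88]{Ham88} R.~S. Hamilton, \emph{The Ricci flow on surfaces}, Contemp. Math. 71 (1988), 237--262.

\bibitem[Ham95]{Ham95} R.~S. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry II, 1995, 7--136.

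\bibitem[Han51]{Han} O.~Hanner, \emph{Some theorems on absolute neighborhood retracts}, Ark. Mat. 1 (1951), 389--408.

\bibitem[Ish26]{Ish} Y.~Ishiki, \emph{The topology of Gromov-Hausdorff space}, arXiv:2609.09639.

\bibitem[LMM81]{LMM} G.~Lewis, J.~P. May and J.~McClure, \emph{Ordinary $RO(G)$-graded cohomology}, Bull. Amer. Math. Soc. 4 (1981), 208--212.

\bibitem[Nav22]{Nav} D.~Navarro, \emph{Contractibility of moduli spaces of RCD$(0,2)$-structures}, arXiv:2202.06659.

\bibitem[Oli76]{Oli} R.~Oliver, \emph{A proof of the Conner conjecture}, Ann. of Math. 103 (1976), 637--644.

\bibitem[Pet09]{Pet} A.~Petrunin, \emph{An upper bound for the curvature integral}, St. Petersburg Math. J. 20 (2009), 255--265.

\bibitem[Ric18]{Ric} T.~Richard, \emph{Canonical smoothing of compact Aleksandrov surfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018), 263--279.

\bibitem[Sch12]{Sch} A.~Schlichting, \emph{Gluing Riemannian manifolds with curvature operators at least $\kappa$}, arXiv:1210.2957.

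\bibitem[Shi89]{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989), 223--301.

\bibitem[Sim12]{Sim} M.~Simon, \emph{Ricci flow of non-collapsed three manifolds whose Ricci curvature is bounded from below}, J. Reine Angew. Math. 662 (2012), 59--94.

\bibitem[Tor78]{Tor78} H.~Toru\'nczyk, \emph{Concerning locally homotopy negligible sets and characterization of $l_2$-manifolds}, Fund. Math. 101 (1978), 93--110.

\bibitem[Tor80]{Tor80} H.~Toru\'nczyk, \emph{On CE-images of the Hilbert cube and characterization of $Q$-manifolds}, Fund. Math. 106 (1980), 31--40.

\bibitem[Tor81]{Tor81} H.~Toru\'nczyk, \emph{Characterizing Hilbert space topology}, Fund. Math. 111 (1981), 247--262; correction, ibid. 125 (1985), 89--93.

\end{thebibliography}

\end{document}
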